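# Depth of amalgamated free products: a short proof of a theorem of Shelah

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

[We state Shelah's theorem and compare the present proof with earlier arguments.]

**§1 On chains in amalgamated free products**

[Suppose the order of $\lambda$ is an increasing union of $\theta$ partial orders without long chains. We extend any small Boolean algebra $A$ with an increasing $\theta$-sequence to algebras $B_1,B_2$ without long chains, such that $B_1\oplus_A B_2$ has a chain of type $\lambda$. Such partial orders exist in ZFC.]

**§2 On the coloring hypothesis**

[Shelah's hypothesis $\boxtimes_{\lambda,\mu,\theta}$ supplies the partial orders, also when $\mu$ is singular.]

## §0 Introduction

For a Boolean algebra $B$, let $\mathrm{Length}(B)$ be the supremum of the cardinalities of its chains. Let $\mathrm{Length}^+(B)$ be the least cardinal exceeding all these cardinalities. Using only well ordered chains gives $\mathrm{Depth}(B)$ and $\mathrm{Depth}^+(B)$.

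If $B_1,B_2$ extend $A$, their free product over $A$ is written $B_1\oplus_A B_2$. It is generated by $B_1\cup B_2$, and any two homomorphisms from $B_1,B_2$ into one algebra which agree on $A$ have a common extension to it (see [K, §11]).

**0.A Problem** (Monk; see [M, Problems 10, 11]). Fix an infinite $A$. Can the depth of $B_1\oplus_A B_2$ exceed the depths of both factors? Can this happen at arbitrarily large cardinals?

Over the two-element algebra it cannot happen for infinite factors, by McKenzie and Monk [MM]. Shelah [Sh1, §1] attacked the problem with the following property.

**0.B Definition.** $\boxtimes_{\lambda,\mu,\theta}$ says that $\theta$ is an infinite regular cardinal, $\theta<\mathrm{cf}(\mu)\le\mu\le\lambda$, and some $\mathbf c:[\lambda]^2\to\theta$ with unbounded range has these two properties.

(i) $\mathbf c\{\alpha,\gamma\}\le\max\{\mathbf c\{\alpha,\beta\},\mathbf c\{\beta,\gamma\}\}$ for $\alpha<\beta<\gamma<\lambda$.

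(ii) Let $n<\omega$ and $i^*<\theta$. Every $\mu$-sequence of $n$-element subsets of $\lambda$ has two terms $\{\zeta_0<\dots<\zeta_{n-1}\}$ and $\{\xi_0<\dots<\xi_{n-1}\}$ such that, for some $j>i\ge i^*$ and all $\ell,k<n$:

- if $\ell\ne k$, then $\zeta_\ell\ne\xi_k$ and $\mathbf c\{\zeta_\ell,\zeta_k\}=\mathbf c\{\xi_\ell,\xi_k\}\le i$;
- if $\zeta_\ell\ne\xi_k$, then either $\mathbf c\{\zeta_\ell,\xi_k\},\mathbf c\{\zeta_k,\xi_\ell\}\ge j$, or else $\mathbf c\{\zeta_\ell,\xi_k\}=\mathbf c\{\zeta_k,\xi_\ell\}<j$ and $(\zeta_\ell<\xi_k\Leftrightarrow\xi_\ell<\zeta_k)$.

His result has a ZFC form and a general form, and we prove both. Part (1) below is the ZFC form with the cardinals made explicit. Part (2) is the first Claim of [Sh1, §1].

**0.C Theorem.**

1) Let $A$ be any infinite Boolean algebra, and let $\chi\ge|A|$ be singular of cofinality $\aleph_0$. Then $A$ has extensions $B_1,B_2$ of cardinality $\chi^+$ such that
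$$\mathrm{Depth}(B_t)=\mathrm{Length}(B_t)=\chi\quad(t=1,2),\qquad \mathrm{Depth}(B_1\oplus_A B_2)=\chi^+.$$

2) Assume $\boxtimes_{\lambda,\mu,\theta}$ and $\theta\le\kappa<\mu$. Then a Boolean algebra $A$ of cardinality $\kappa$, depending only on $\theta$ and $\kappa$, has extensions $B_1,B_2$ of cardinality $\lambda$ such that
$$\mathrm{Depth}^+(B_t)\le\mathrm{Length}^+(B_t)\le\mu\quad(t=1,2),\qquad \mathrm{Depth}^+(B_1\oplus_A B_2)=\lambda^+.$$

Two ideas are taken from Shelah. The first, from [Sh1, §1], is to make a sequence increase up to errors bounded by members of $A$, and to let the other factor cut the errors away. The second is to use the Boolean algebras freely generated by a sequence of partial orders. This is done for ultraproducts in [Sh1, §5], [Sh2], [GS1] and [GS2].

The work lies in bounding the length of the factors. In [Sh1], the only proof of 0.C known to us, one finds two members of a chain whose generators can be interchanged. This requires the full clause 0.B(ii), a check of the defining relations case by case, and a lemma on restricting the presentation. In the ZFC examples, clause 0.B(ii) must in turn be verified for special scales from pcf theory. The later length bounds of [GS1] and [GS2] also interchange generators.

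We replace all of this by one fact, proved in Stage D below: a chain of regular uncountable cardinality in the algebra generated by a partial order gives an equally large chain in the partial order. The case of a free Boolean algebra is classical (see [H]). Theorems of the same kind for free products of lattices are in [GL], [AK] and [GHK]. We do not use these results, and we know no reference for the Boolean statement. Apart from the existence of ultrafilters, our only tools are the $\Delta$-system lemma for finite sets and the compactness of a product of finite sets, applied as in Rado's selection principle.

## §1 On chains in amalgamated free products

We phrase the hypothesis in 1.1, state the construction in 1.2, and give instances of the hypothesis in 1.3. The proof of 1.2 follows.

**1.1 Definition.**

1) Let $\theta<\mu\le\lambda$ be infinite cardinals, with $\theta$ and $\mu$ regular. Then $\odot_{\lambda,\mu,\theta}$ says that there are partial orders $\le_i$ on $\lambda$, for $i<\theta$, such that:

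- (a) they increase with $i$, and their union is the usual order of $\lambda$;
- (b) none of them has a chain of cardinality $\mu$.

2) For a partial order $P$, let $\mathrm{Up}(P)$ be the family of its upward closed subsets. For $v\subseteq P$, let ${\uparrow}v$ be the upward closure of $v$. Let $F(P)$ be the algebra of subsets of $\mathrm{Up}(P)$ generated by the sets
$$[p]=\{S\in\mathrm{Up}(P):p\in S\}\qquad(p\in P).$$
Note that $[p]\subseteq[q]$ iff $p\le q$.

**1.2 Claim.** *Assume*

- (a) $\odot_{\lambda,\mu,\theta}$ *holds and* $\chi<\mu$;
- (b) $A$ *is a Boolean algebra of cardinality* $<\mu$ *with a strictly increasing sequence* $\langle a_i:i<\theta\rangle$.

*Then there are* $B_1,B_2$ *extending* $A$ *such that:*

- ($\alpha$) $|B_1|=|B_2|=\lambda$, *and both have depth at least* $\chi$;
- ($\beta$) $\mathrm{Depth}^+(B_1\oplus_A B_2)=\lambda^+$;
- ($\gamma$) $\mathrm{Length}^+(B_t)\le\mu$ *for* $t=1,2$.

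**1.3 Observation.** Let $\aleph_0\le\theta=\mathrm{cf}(\theta)\le\chi<\lambda$. Each of the following implies $\odot_{\lambda,\chi^+,\theta}$.

- $(*)_1$ There are $f_\alpha:\theta\to\chi$, for $\alpha<\lambda$, such that $\alpha<\beta$ implies $f_\alpha(j)<f_\beta(j)$ for all large enough $j<\theta$.
- $(*)_2$ $\chi$ is singular of cofinality $\theta$, and $\lambda=\chi^+$.

*Proof.* For $(*)_1$: Let $\alpha<_i\beta$ mean that $f_\alpha(j)<f_\beta(j)$ for all $j\in[i,\theta)$. Clause 1.1(1)(a) is immediate. The map $\alpha\mapsto f_\alpha(i)$ is one-to-one on every $\le_i$-chain, so such a chain has at most $\chi$ members.

For $(*)_2$: The usual diagonalization gives $(*)_1$. Take a strictly increasing sequence of regular cardinals $\chi_i>\theta$, for $i<\theta$, with limit $\chi$. Choose $f_\beta\in\prod_{i<\theta}\chi_i$ by induction on $\beta<\chi^+$. As $|\beta|\le\chi$, we can write $\beta$ as an increasing union of sets $W_i$ with $|W_i|<\chi_i$. Put $f_\beta(i)=\sup\{f_\alpha(i)+1:\alpha\in W_i\}$. $\square_{1.3}$

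### Proof of 1.2

**Stage A: The algebras.** Let $P_i=(\lambda,\le_i)$, for $i<\theta$, witness $\odot_{\lambda,\mu,\theta}$.

For each $i<\theta$ choose an ultrafilter $U_i$ of $A$ containing $a_{i+1}-a_i$. Then $h(a)=\{i:a\in U_i\}$ defines a homomorphism $h:A\to\mathcal P(\theta)$, and $h(a_j)=\{i:i<j\}$. Fix an ultrafilter $D$ on $\theta$ containing no bounded set. Define a homomorphism $u:A\to\{0,1\}$ by letting $u(a)=1$ iff $h(a)\in D$. Thus $u(a_j)=0$ for all $j<\theta$.

Let $Z=\{(i,S):i<\theta,\ S\in\mathrm{Up}(P_i)\}$. Let $G$ be the algebra of subsets of $Z$ generated by the sets
$$\hat a=\{(i,S)\in Z:i\in h(a)\}\quad(a\in A),\qquad x_\alpha=\{(i,S)\in Z:\alpha\in S\}\quad(\alpha<\lambda).$$
Let $E=F(Q)$, where $Q$ consists of a chain of type $\chi$ and $\lambda$ further points, each comparable only with itself. (This choice of $E$ serves only to secure clause ($\alpha$).) Put
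$$B_1=A\times E\times G,\qquad B_2=A\times E.$$
Identify $a\in A$ with $(a,u(a),\hat a)\in B_1$ and with $(a,u(a))\in B_2$.

We have $|E|=\lambda$ and $|A|,|G|\le\lambda$, and $E$ has a chain of type $\chi$. So clause ($\alpha$) holds.

**Stage B: The long chain.** Let $z_\alpha=(0,0,x_\alpha)\in B_1$ and $y=(0,1)\in B_2$. We show that $\langle z_\alpha\cap y:\alpha<\lambda\rangle$ is strictly increasing in $B_1\oplus_A B_2$. This algebra has cardinality $\lambda$, so clause ($\beta$) will follow.

Let $\alpha<\beta$, and choose $j$ with $\alpha\le_j\beta$. For $i\ge j$, every member of $\mathrm{Up}(P_i)$ containing $\alpha$ contains $\beta$. So $x_\alpha-x_\beta\subseteq\hat a_j$, that is, $z_\alpha-z_\beta\le a_j$ in $B_1$. In $B_2$ we have $a_j\cap y=0$, because $u(a_j)=0$. Hence $z_\alpha\cap y\le z_\beta\cap y$.

For strictness, note that the interval $[\beta,\lambda)$ belongs to every $\mathrm{Up}(P_i)$. Define a homomorphism $\varphi_1:B_1\to\{0,1\}$ by
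$$\varphi_1(a,e,g)=1\iff\{i<\theta:(i,[\beta,\lambda))\in g\}\in D.$$
Define $\varphi_2:B_2\to\{0,1\}$ by $\varphi_2(a,e)=\psi(e)$, where $\psi:E\to\{0,1\}$ is any homomorphism. Both restrict to $u$ on $A$, so they have a common extension. It sends $z_\alpha\cap y$ to $0$ and $z_\beta\cap y$ to $1$.

**Stage C: The factors have no chain of cardinality $\mu$.** By the Fact in Stage D, neither $E$ nor any $F(P_i)$ has such a chain. Neither does $A$, as $|A|<\mu$. A chain in a product lies in the product of its projections, which are chains. So having no chain of cardinality $\mu$ is preserved by finite products, and only $G$ remains to be considered.

For finite $A_0\subseteq A$, let $G(A_0)$ be the subalgebra generated by $\{\hat a:a\in A_0\}\cup\{x_\alpha:\alpha<\lambda\}$. These subalgebras cover $G$, and there are fewer than $\mu$ of them. Since $\mu$ is regular, it suffices to embed each $G(A_0)$ into a finite product of algebras $F(P_m)$.

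Call $i,j<\theta$ equivalent if they belong to the same sets $h(a)$, $a\in A_0$. Let $M$ be the finite set of least members of the equivalence classes. For $g\in G(A_0)$ put $g_m=\{S:(m,S)\in g\}$. Then $g\mapsto\langle g_m:m\in M\rangle$ is a homomorphism into $\prod_{m\in M}F(P_m)$, and its kernel is trivial.

[Why? Suppose $(i,S)\in g$, and let $m\in M$ be equivalent to $i$. As $m\le i$, the set $S$ is upward closed in $P_m$ too, so $(m,S)\in Z$. The points $(m,S)$ and $(i,S)$ belong to the same generators of $G(A_0)$. Hence $S\in g_m$.]

This proves clause ($\gamma$), given the following.

**Stage D: Chains in $F(P)$.**

**Fact.** *Let $P$ be a partial order and $\mu$ a regular uncountable cardinal. If $F(P)$ has a chain of cardinality $\mu$, then so does $P$.*

*Proof.* Say that $w\subseteq P$ *supports* $b\in F(P)$ if, for $T\in\mathrm{Up}(P)$, the truth of $T\in b$ depends only on $T\cap w$. Each $b$ has a finite support $w_b$, and a finite set supports only finitely many elements.

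Let $C\subseteq F(P)$ be a chain of cardinality $\mu$. By the $\Delta$-system lemma we may assume that $w_b\cap w_{b'}=r$ for all distinct $b,b'\in C$. Discarding finitely many members, we may assume that $r$ supports no member of $C$. So for each $b\in C$ there is $T_b\in\mathrm{Up}(P)$ such that exactly one of $T_b$ and ${\uparrow}(T_b\cap r)$ belongs to $b$.

Shrink $C$, keeping its cardinality, so that $T_b\cap r$ is a fixed set $\rho$ and the same alternative holds for all $b$. Replacing all members of $C$ by their complements if necessary, we get
$$T_b\cap r=\rho,\qquad T_b\in b,\qquad {\uparrow}\rho\notin b\qquad\text{for all }b\in C.$$
We claim:

$(*)$ If $b_1\subset\dots\subset b_n$ are in $C$, then there are $p_k\in w_{b_k}\setminus r$ with $p_1\le\dots\le p_n$.

[Why? Let $S_0=T_{b_1}$, and for $1\le k\le n$ let
$$S_k={\uparrow}(S_{k-1}\cap w_{b_k}).$$
Then $S_{k-1}\cap w_{b_k}\subseteq S_k\subseteq S_{k-1}$. So $S_k$ and $S_{k-1}$ agree on $w_{b_k}$, which includes $r$. Since $S_0\in b_1$ and the $b_k$ increase, induction gives $S_k\in b_k$ and $S_k\cap r=\rho$.

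Thus $S_n$ includes ${\uparrow}\rho$, and differs from it because ${\uparrow}\rho\notin b_n$. Pick $q\in S_n\setminus{\uparrow}\rho$. Going backwards through the definitions of $S_n,\dots,S_1$, we find $p_k\in S_{k-1}\cap w_{b_k}$ with
$$q\ge p_n\ge\dots\ge p_1.$$
If some $p_k$ were in $r$, it would be in $\rho$, and then $q\in{\uparrow}\rho$. So no $p_k$ is in $r$.]

Now consider the compact space $\prod_{b\in C}(w_b\setminus r)$, a product of nonempty finite sets. For $b,b'\in C$, the points whose coordinates at $b$ and $b'$ are comparable in $P$ form a closed set. By $(*)$, any finitely many of these closed sets have a common point. So some $\langle p_b:b\in C\rangle$ belongs to all of them. The sets $w_b\setminus r$ are pairwise disjoint, so $\{p_b:b\in C\}$ is a chain of cardinality $\mu$ in $P$. $\square_{1.2}$

**1.4 Conclusion.** Theorem 0.C(1) holds.

*Proof.* An infinite Boolean algebra has a strictly increasing $\omega$-sequence. By 1.3 we can apply 1.2 with $\theta=\aleph_0$ and $\lambda=\mu=\chi^+$. $\square_{1.4}$

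## §2 On the coloring hypothesis

It remains to derive $\odot$ from $\boxtimes$. We need only the case $\ell=k$ of clause 0.B(ii), with $n=1$ for regular $\mu$ and $n=2$ for singular $\mu$.

**2.1 Claim.** *Assume* $\boxtimes_{\lambda,\mu,\theta}$ *and* $\theta\le\kappa<\mu$. *Then* $\odot_{\lambda,\mu',\theta}$ *holds for some regular* $\mu'$ *with* $\kappa<\mu'\le\mu$.

*Proof.* Let $\alpha<_i\beta$ mean that $\alpha<\beta$ and $\mathbf c\{\alpha,\beta\}\le i$. By 0.B(i), this defines partial orders satisfying 1.1(1)(a). Moreover:

$(**)$ Let $i<\theta$. Among any $\mu$ distinct $n$-element subsets of $\lambda$ there are two, $\{\zeta_0<\dots<\zeta_{n-1}\}\ne\{\xi_0<\dots<\xi_{n-1}\}$, such that for each $\ell$ the ordinals $\zeta_\ell,\xi_\ell$ are equal or $\le_i$-incomparable.

[Why? Apply 0.B(ii) with the given ordinal as $i^*$, and take $k=\ell$. If $\zeta_\ell\ne\xi_\ell$, the equivalence $\zeta_\ell<\xi_\ell\Leftrightarrow\xi_\ell<\zeta_\ell$ is false. So $\mathbf c\{\zeta_\ell,\xi_\ell\}\ge j>i^*$.]

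*Case 1: $\mu$ is regular.* By $(**)$ for $n=1$, we can take $\mu'=\mu$.

*Case 2: $\mu$ is singular.* It suffices to find, for each $i<\theta$, a cardinal $\nu_i<\mu$ bounding the cardinalities of all $\le_i$-chains. Indeed, as $\mathrm{cf}(\mu)>\theta$, we can then take $\mu'=(\kappa+\sup_{i<\theta}\nu_i)^+$.

Suppose some $i$ has no such bound. Choose a $\le_i$-chain $L$ of distinct points $p_\varepsilon$, for $\varepsilon<\mathrm{cf}(\mu)$. Then choose $\le_i$-chains $L_\varepsilon$, disjoint from $L$ and from one another, whose cardinalities are below $\mu$ and have supremum $\mu$. This can be done by induction on $\varepsilon<\mathrm{cf}(\mu)$, since at each step fewer than $\mu$ points have been used.

There are $\mu$ pairs $\{p_\varepsilon,q\}$ with $q\in L_\varepsilon$. Keep $\mu$ of them so that $p_\varepsilon$ is always the smaller member or always the larger. Consider two distinct ones, $\{p_\varepsilon,q\}$ and $\{p_{\varepsilon'},q'\}$. If $\varepsilon\ne\varepsilon'$, then $p_\varepsilon,p_{\varepsilon'}$ are distinct and $\le_i$-comparable. If $\varepsilon=\varepsilon'$, then $q,q'$ are. This contradicts $(**)$ for $n=2$. $\square_{2.1}$

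**2.2 Conclusion.** Theorem 0.C(2) holds. In fact $A$ may be any Boolean algebra of cardinality $\kappa$ with a strictly increasing $\theta$-sequence.

*Proof.* Apply 1.2 with the cardinal $\mu'$ of 2.1 in place of $\mu$, and with $\chi=\theta$. One such $A$, depending only on $\kappa$, is $F(\kappa,\le)$. $\square_{2.2}$

## References

[AK] M. E. Adams and D. Kelly, *Chain conditions in free products of lattices*, Algebra Universalis 7 (1977), 235–243.

[GHK] G. Grätzer, A. Hajnal and D. Kelly, *Chain conditions in free products of lattices with infinitary operations*, Pacific J. Math. 83 (1979), 107–115.

[GL] G. Grätzer and H. Lakser, *Chain conditions in the distributive free product of lattices*, Trans. Amer. Math. Soc. 144 (1969), 301–312.

[GS1] S. Garti and S. Shelah, *Depth⁺ and Length⁺ of Boolean algebras*, arXiv:1303.3704.

[GS2] S. Garti and S. Shelah, *Length and ultraproducts*, arXiv:1804.05304.

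[H] A. Horn, *A property of free Boolean algebras*, Proc. Amer. Math. Soc. 19 (1968), 142–143.

[K] S. Koppelberg, *Handbook of Boolean Algebras*, Vol. 1, North-Holland, 1989.

[M] J. D. Monk, *Cardinal Invariants on Boolean Algebras*, Birkhäuser, 1996.

[MM] R. McKenzie and J. D. Monk, *Chains in Boolean algebras*, Ann. Math. Logic 22 (1982), 137–175.

[Sh1] S. Shelah, *More constructions for Boolean algebras*, Arch. Math. Logic 41 (2002), 401–441; arXiv:math/9605235.

[Sh2] S. Shelah, *The depth of ultraproducts of Boolean algebras*, Algebra Universalis 54 (2005), 91–96; arXiv:math/0406531.
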